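\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \RR {\mathbb R}
\def \FF {\mathbb F}
\def \eps {\varepsilon}
\def \Vol {\mathrm{Vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the weak $\eps$-Dvoretzky theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Klartag and Novikov that every norm on $\RR^n$ is
$\eps$-close to a $1$-unconditional norm on some subspace of dimension at least
$c \log n / |\log \eps|$. The subspace is chosen so that finitely many moments of its dual
unit ball vanish. The unconditional norm is then given by an explicit integral.
\end{abstract}

\section{Introduction}

By Dvoretzky's theorem \cite{Dv}, a norm in high dimension is almost Euclidean on a suitable
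subspace. Klartag and Moshe \cite{KM} recently obtained the following quantitative form.

\begin{theorem}[Dvoretzky's theorem, with the bound of \cite{KM}]
Let $\| \cdot \|$ be a norm on $\RR^n$, let $0 < \eps < 1/2$ and let $k \geq 2$ be an integer.
If
\begin{equation}
n \geq \left( \frac{C}{\eps} \right)^{(k+1)/2} |\log \eps|, \label{eq_KM}
\end{equation}
where $C > 0$ is a universal constant, then for some $r > 0$ the inequalities
$r |x| \leq \| x \| \leq (1+\eps) r |x|$ hold throughout a $k$-dimensional subspace.
\label{thm_Dv}
\end{theorem}

The earlier bounds, from Milman \cite{Mil71} to Paouris and Valettas \cite{PV}, were
exponential in $1/\eps$. A polynomial bound was conjectured in \cite{Mil88}. While that
conjecture was open, Klartag and Novikov \cite{KN} proved a polynomial bound for a weaker
conclusion, which is the subject of this note. Call a norm $N$ on a subspace of $\RR^n$
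{\it unconditional} if the subspace has an orthonormal basis $u_1,\ldots,u_k$ such that
$N(\sum_i \pm x_i u_i)$ never depends on the choice of signs.

\begin{theorem}
Let $\| \cdot \|$ be a norm on $\RR^n$, let $0 < \eps < 1/2$ and let $k \geq 2$ be an integer.
If
\begin{equation}
n \geq \left( \frac{21}{\eps} \right)^{2(k-1)}, \label{eq_n}
\end{equation}
then some $k$-dimensional subspace $E \subseteq \RR^n$ carries an unconditional norm $N$ with
$$ N(x) \leq \| x \| \leq (1+\eps) N(x) \qquad \qquad (x \in E). $$
\label{thm_main}
\end{theorem}

This contains the main theorem of \cite{KN}, which assumes $n \geq (C/\eps)^{3(k-1)}$. It is
noted there that $3$ may be lowered to any number greater than $2$.

\medskip
We know of two earlier proofs of that theorem. The original one applies a Borsuk--Ulam theorem
on the Stiefel manifold to a polynomial approximation of the norm. The polynomial, due to
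Barvinok \cite{Bar1}, comes from the John ellipsoid of a convex body in a space of tensors.
The second and simpler proof is \cite[Section 2]{KM}. It produces an almost ellipsoidal
section, and an ellipsoid is unconditional with respect to its axes. That proof takes a net in
the sphere and attaches a convex set of operators to each point of the net. It shows that these
sets have equal volumes and that their Minkowski average lies strictly inside the operator
ball. It then applies the Brunn--Minkowski inequality and a union bound, and finally passes
from the net back to the sphere.

\medskip
The proof below consists of one existence statement and one inequality. A norm is the
$L_\infty$-norm of a linear function on the dual unit ball. We choose the subspace so that the
corresponding $L_p$-norm is {\it exactly} unconditional, which only requires certain moments
of the dual ball to vanish. It remains to observe that the $L_p$-norm is close to the
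$L_\infty$-norm. No net, random operator, extremal ellipsoid or geometric inequality is
involved. The existence statement takes a few lines with Stiefel--Whitney classes, and Remark~1
derives it from scratch by counting endpoints of arcs.

\medskip
The plan of removing unwanted coefficients of a polynomial by topology is that of \cite{KN},
and Proposition \ref{prop_zero} and Lemma \ref{lem_Lp} below are known in themselves. The
simplification comes from using moments as the coefficients, since their continuity and their
behavior under sign changes are evident. Unlike \cite{KM}, the argument does not yield
Theorem \ref{thm_Dv}. For unconditional subspaces, however, it improves on (\ref{eq_KM}) when
$k$ is fixed and $\eps$ is small; see Remark~2.

\medskip
We denote the standard scalar product by $\langle \cdot, \cdot \rangle$ and the Euclidean norm
by $| \cdot |$. A multi-index is a vector $\alpha = (\alpha_1,\ldots,\alpha_k)$ of non-negative
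integers. Its order is $|\alpha| = \sum_i \alpha_i$, and $x^\alpha = \prod_i x_i^{\alpha_i}$.
The field with two elements is $\FF_2$, logarithms are natural, and $c, C$ stand for positive
universal constants.

\section{Vanishing moments}

Call a continuous function $f: (S^{m-1})^k \to \RR$ {\it admissible} if it is even or odd in
each of its $k$ arguments, and odd in at least one of them.

\begin{proposition}
If $\ell < m$, then any $\ell$ admissible functions $f_1,\ldots,f_\ell$ on $(S^{m-1})^k$ have
a common zero.
\label{prop_zero}
\end{proposition}

Borsuk--Ulam theorems of this kind go back to Fadell and Husseini \cite{FH} and to Ramos
\cite{Ramos}; see also \cite{CCFH, Crabb}. A proof by Stiefel--Whitney classes was suggested in
\cite{KN} for the analogous statement on the Stiefel manifold. The facts about these classes
that we quote can be found in \cite{MS}.

\begin{proof}[Proof of Proposition \ref{prop_zero}]
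The mod $2$ cohomology ring of $(\RR P^{m-1})^k$ is
$\FF_2[t_1,\ldots,t_k] / (t_1^m,\ldots,t_k^m)$, where $t_i$ is the first Stiefel--Whitney class
of the tautological line bundle $L_i$ of the $i$-th factor. Let $I_j \neq \emptyset$ be the set
of arguments in which $f_j$ is odd. Then $f_j(u) \bigotimes_{i \in I_j} u_i$ defines a section
of $\bigotimes_{i \in I_j} L_i$. The direct sum of these $\ell$ line bundles has top
Stiefel--Whitney class
\begin{equation}
\prod_{j=1}^{\ell} \, \sum_{i \in I_j} t_i. \label{eq_class}
\end{equation}
This is a non-zero polynomial of degree $\ell < m$, hence a non-zero class. Every section of a
bundle with non-zero top class vanishes somewhere.
\end{proof}

The next lemma is a standard type of estimate for $L_p$-centroid bodies, see e.g. \cite{BGVV}.

\begin{lemma}
Let $\| \cdot \|$ be a norm on $\RR^k$ and let $K$ be the unit ball of its dual. Let $s \geq 4$
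be an even integer, let $p = k s^2$, and define
\begin{equation}
N(x) = \left( \frac{1}{\Vol(K)} \int_K \langle x, y \rangle^p \, dy \right)^{1/p}.
\label{eq_N}
\end{equation}
Then $N$ is a norm, and $(1 - 3/s) \| x \| \leq N(x) \leq \| x \|$ for all $x \in \RR^k$.
\label{lem_Lp}
\end{lemma}

\begin{proof}
Since $N(x)$ is the $L_p$-norm of $y \mapsto \langle x,y \rangle$ on $K$, the function $N$ is
a norm and $N(x) \leq \| x \|$. Choose $y_0 \in K$ with $\langle x, y_0 \rangle = \| x \|$. The
set $(1 - 1/s) y_0 + K/s$ lies in $K$ and has volume $s^{-k} \Vol(K)$. On this set
$\langle x, y \rangle \geq (1 - 2/s) \| x \|$. Hence
$$ N(x) \geq s^{-k/p} (1 - 2/s) \| x \| \geq (1 - 3/s) \| x \|, $$
because $s^{-k/p} = e^{-(\log s)/s^2} \geq 1 - 1/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Take an even integer $s$ with $5/\eps \leq s \leq 6/\eps$ and put $p = k s^2$. Let
$m = \binom{p+k-1}{k-1}$ be the number of multi-indices of order $p$. By (\ref{eq_n}),
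$$ k m \leq 2^{k-1} \left( \frac{e(p+k-1)}{k-1} \right)^{k-1} \leq (12 s^2)^{k-1} \leq n. $$
Thus $\RR^n$ contains $k$ mutually orthogonal subspaces of dimension $m$. Let
$S_1,\ldots,S_k$ be their Euclidean unit spheres. Each
$u = (u_1,\ldots,u_k) \in S_1 \times \cdots \times S_k$ is an orthonormal system, and it
defines a norm $\| x \|_u = \| \sum_i x_i u_i \|$ on $\RR^k$. Write $K_u$ for the unit ball of
the dual norm, and consider its moments
$$ f_\alpha(u) = \int_{K_u} y^\alpha \, dy \qquad \qquad (|\alpha| = p). $$
They are continuous in $u$, since for any $\eta > 0$ we have
$(1-\eta) K_u \subseteq K_v \subseteq (1+\eta) K_u$ when $v$ is close enough to $u$. Replacing
$u_i$ by $-u_i$ reflects $K_u$ in the hyperplane $\{ y_i = 0 \}$, and so multiplies $f_\alpha$
by $(-1)^{\alpha_i}$. Therefore $f_\alpha$ is admissible whenever $\alpha$ has an odd entry.
There are fewer than $m$ such $\alpha$, as $(p,0,\ldots,0)$ is not among them. By Proposition
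\ref{prop_zero}, all of these moments vanish at some point $u$.

\medskip
Let $N$ be the norm (\ref{eq_N}) for $K = K_u$. By the multinomial formula,
$$ N(x)^p = \frac{1}{\Vol(K_u)} \sum_{|\alpha| = p} \binom{p}{\alpha} f_\alpha(u) \, x^\alpha. $$
Only even powers of the coordinates occur here, so $N$ is unconditional. Since
$(1+\eps)(1 - 3/s) \geq 1$, Lemma \ref{lem_Lp} gives $N(x) \leq \| x \|_u \leq (1+\eps) N(x)$.
The isometry $x \mapsto \sum_i x_i u_i$ carries $N$ to the required norm on
$E = \mathrm{span} \{ u_1,\ldots,u_k \}$.
\end{proof}

The proof is now complete, and it does not rely on the two remarks that follow.

\medskip
{\bf Remark 1.} Cohomology can be avoided. The polynomial (\ref{eq_class}) also arises from the
following parity count, which is in the manner of Ramos \cite{Ramos}. For $0 \leq r < m$ let
$$ D^r = \{ x \in S^{m-1} \, ; \, x_{r+1} \geq 0, \ x_{r+2} = \cdots = x_m = 0 \}. $$
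Thus $D^0$ is a point, and $\partial D^r = D^{r-1} \cup (-D^{r-1})$ for $r \geq 1$. For a
multi-index $a$ with $|a| \leq \ell$ set $D^a = D^{a_1} \times \cdots \times D^{a_k}$. View
$S^{m-1}$ as the boundary of the cross-polytope, and triangulate $(S^{m-1})^k$ by repeated
barycentric subdivision. Sign changes of the arguments preserve the triangulation, and each
$D^a$ is a subcomplex.

\medskip
Having a common zero is preserved under uniform limits. We may therefore assume that the $f_j$
are affine on the simplices of a fine triangulation, with generic values at the vertices
subject to the parity rules. No simplex has two vertices that differ only by signs. Hence all
minors of the matrix $(f_j(v))$ are non-zero, where $v$ runs over the vertices of any one
simplex. It follows that $Z_j = \{ f_1 = \cdots = f_j = 0 \}$ misses the simplices of dimension
less than $j$, meets each $j$-simplex in at most one point, and meets each $(j+1)$-simplex, if
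at all, in a segment joining two facets. With $Z_0$ the whole space, put
$$ P_j = \sum_{|a| = j} \#(Z_j \cap D^a) \, t^a \in \FF_2[t_1,\ldots,t_k]
\qquad \qquad (0 \leq j \leq \ell). $$

Let $|a| = j \geq 1$. The set $Z_{j-1} \cap D^a$ consists of closed curves and of arcs, whose
endpoints form $Z_{j-1} \cap \partial D^a$. Along these curves $f_j$ changes sign at each of
its zeros. So $\#(Z_j \cap D^a)$ has the parity of the number of endpoints at which $f_j > 0$.
The endpoints come in pairs: a point of $Z_{j-1} \cap D^{a - e_i}$ and its image under
$u_i \mapsto -u_i$, where $a_i \geq 1$ and $e_i$ is the $i$-th unit multi-index. Such a pair
contributes $1$ if $i \in I_j$, and $0$ or $2$ otherwise. Thus
$P_j = P_{j-1} \sum_{i \in I_j} t_i$. Since $P_0 = 1$, the polynomial $P_\ell$ equals
(\ref{eq_class}). It is non-zero, and so $Z_\ell \neq \emptyset$.

\bigskip
{\bf Remark 2.} Condition (\ref{eq_n}) may be replaced by
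$$ n \geq \left( \frac{C |\log \eps|}{\sqrt{\eps}} \right)^k. $$
For this we use the Chebyshev polynomial $T_d$ in place of a power, a device taken from
Barvinok \cite{Bar2}. Let $d$ be the least integer with
$(\eps/8)^k (1 + \sqrt{\eps})^{2d} > 4$, and let $m = \binom{2d+k}{k}$. Then
$d \leq C k |\log \eps| / \sqrt{\eps}$, so the new condition, with a large enough constant,
gives $km \leq n$. As above, choose $u$ so that $f_\alpha(u) = 0$ for all $\alpha$ of order at
most $2d$ that have an odd entry. The polynomial
$$ Q(x) = \frac{1}{\Vol(K_u)} \int_{K_u} T_d(\langle x, y \rangle)^2 \, dy $$
is then even in each coordinate. If $\| x \|_u \leq 1$ then $Q(x) \leq 1$. If
$\| x \|_u \geq 1 + \eps$ then, as in Lemma \ref{lem_Lp}, we have
$\langle x,y \rangle \geq 1 + \eps/2$ on a translate of $(\eps/8) K_u$ inside $K_u$. On this
set $T_d(\langle x,y \rangle) \geq (1 + \sqrt{\eps})^d / 2$, and so $Q(x) > 1$. Hence changing
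the signs of coordinates increases $\| \cdot \|_u$ by a factor of at most $1 + \eps$, and we
may take $N(x) = (1+\eps)^{-1} \max_{\pm} \| (\pm x_1,\ldots,\pm x_k) \|_u$.

\end{document}
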